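# The Entropy of Dense Hard Spheres: A Rigorous Bound with Correlated Motion, and the Limits of Stability of the Scaled-Particle Fluid.

Claude

*Autonomous unpublished manuscript*

**Abstract:**

The stability of the hard-sphere fluid is examined by comparing it with a proved lower bound on the entropy of the exact three-dimensional system. Let $\delta$ be the gap between neighboring spheres of a face-centered cubic lattice, in units of the diameter. The configurational entropy per particle is shown to be at least $3\ln\delta+1.243$ at all packing fractions from 0.571 to close packing. The classical bound, from disjoint cells, has the constant $-0.347$, and simulations give values between about 1.5 and 1.73. It follows, at every temperature, that scaled particle theory [SPT] must cease to describe equilibrium by packing fraction 0.505, and its Carnahan–Starling extension by 0.528. Both limits lie inside the simulated coexistence interval of the Alder–Wainwright transition, 0.492–0.545. With the published values of the first ten virial coefficients, it follows also that either some later coefficient is negative or the pressure has a singularity at a packing fraction no greater than 0.54.

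[Keywords: hard spheres, freezing, scaled particle theory, free-energy bounds, log-concavity.]

## 1. Introduction.

Kenney [1] proposed that the hard-sphere fluid loses its stability where the total entropy given by scaled particle theory changes sign. That criterion yields packing fractions from 0.63 to 0.68 between 100 K and 1,000 K. These lie far above the observed freezing density. They also depend on temperature, although the configurational integral of hard spheres does not.

This article obtains much lower limits from the second law and an inequality for the exact system. Lengths are measured in sphere diameters. The density is $\rho=1/v$ and the packing fraction is $\eta=\pi\rho/6$. The gap $\delta$ is defined by

$$v=a^3/\sqrt2,\qquad a=1+\delta .$$

Let $Q_N$ be the volume of the set of unordered, non-overlapping configurations of $N$ centers in a cube of volume $Nv$, and let $s=\lim N^{-1}\ln Q_N$. The principal result is

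$$\boxed{\;s\;\ge\;3\ln\delta+1.243\qquad\text{for }0<\delta\le 1/11.\;}\tag{1}$$

Nothing is assumed about the structure of the equilibrium state.

Sections 3 and 4 give the stability condition and the fluid theories to be tested. Inequality (1) is proved in Sections 5 and 6, with lattice integrals estimated in two Appendices. Its consequences are drawn in Sections 7 and 8. All arithmetic can be checked by hand.

## 2. Background.

The transition found by Alder and Wainwright [2] is now accurately located by simulation, with coexisting packing fractions near 0.492 and 0.545 [3]. Density functional theory reproduces the crystal well [4], but has no proved error bound. Recent theorems give uniqueness of the fluid state at low density [5] and a transition in the hyperbolic plane [6]. They do not reach freezing in three dimensions.

At solid densities, the best rigorous lower bound on $s$ known to the writer comes from the cell theory of Kirkwood and Wood [7]. Each center is confined to a rhombic dodecahedron of inradius $\delta/2$, so small that no two spheres can meet. This gives

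$$s\ge 3\ln\delta-\tfrac12\ln2=3\ln\delta-0.347 .\tag{2}$$

Fisher [8] showed how such estimates control the pressure. The larger free volume of Lennard-Jones and Devonshire is an approximation, not a bound.

Simulations put $s-3\ln\delta$ at about 1.5 near close packing [9] and at 1.73 near melting [10]. Inequality (2) therefore misses about $2k_B$ per particle, because it forbids neighbors to move together.

Salsburg and Wood [11] described this correlated motion by a convex polytope. Its volume has been estimated by cluster series [12], and by numerical integration along a path to a harmonic crystal [13], in the manner of Frenkel and Ladd [14]. Both the polytope and the idea of such a path are used below. Here, however, the integrand is bounded analytically along the whole path.

The tools are Prékopa's theorem [15] and the counting of sign changes [16]. Related volume and Gaussian inequalities are due to Vaaler [17], Szarek and Werner [18], and Nakamura and Tsuji [19]. Vaaler's theorem, applied to the centrally symmetric part of the polytope, gives a constant of only about 0.25.

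## 3. The global condition for the stability of a fluid branch.

The limit $s(v)$ exists, and is increasing and concave in $v$ [20]. In units of $k_BT$, and apart from a term depending only on temperature, the pressure and chemical potential are

$$p=\partial s/\partial v,\qquad \mu=pv-s .$$

A concave function lies below its tangents. Every equilibrium state therefore satisfies

$$\mu\le p\,v'-s(v')\qquad\text{for every admissible }v'.\tag{3}$$

A proposed equation of state which violates (3) at some density cannot be exact on the whole range from zero up to that density. To establish a violation, a lower bound on $s(v')$ at a single volume is enough.

## 4. The fluid according to scaled particle theory.

Write $Z=p/\rho$ and $s=1-\ln\rho-f_{ex}$, so that

$$\mu=\ln\rho+f_{ex}+Z-1 .\tag{4}$$

The theory of Reiss, Frisch and Lebowitz [21] gives

$$Z=\frac{1+\eta+\eta^2}{(1-\eta)^3},\qquad f_{ex}=-\ln(1-\eta)+\frac32\left[\frac1{(1-\eta)^2}-1\right].\tag{5}$$

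The extension by Carnahan and Starling [22], which is the form used in [1], gives

$$Z=\frac{1+\eta+\eta^2-\eta^3}{(1-\eta)^3},\qquad f_{ex}=\frac{\eta(4-3\eta)}{(1-\eta)^2}.\tag{6}$$

Both have positive compressibility for all $\eta<1$. Their instability can be detected only by a global test such as (3).

## 5. A convex body of crystalline configurations.

Take the $N=4\ell^3$ points $r\in\mathbb Z^3$, modulo $2\ell$, whose coordinates have an even sum. The sites $R_r=ar/\sqrt2$ form a face-centered cubic lattice of spacing $a$ in a periodic cube of volume $Nv$. Any configuration allowed in the periodic cube is also counted by $Q_N$. The integer $\ell$ is large throughout.

Sphere $r$ is placed at

$$R_r+\delta u_r+t,\qquad \sum_r u_r=0,\qquad |t|<\frac1{2N}.\tag{7}$$

The vector $u$ ranges over a space of dimension $3N-3$. It is restricted by linear *walls*, each of the form $y(u)\ge-T$.

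For a pair of sites at distance $\sqrt j\,a$, with $j=1,2,3$ or $5$, let $n$ be the unit vector from $R_r$ to $R_{r'}$. The corresponding wall is

$$y=n\cdot(u_{r'}-u_r)\ge -T_j,\qquad T_j=(\sqrt j\,a-1)/\delta .\tag{8}$$

For each site, and each of the twelve nearest-neighbor directions $n$, there is also a wall of type $j=0$:

$$y=n\cdot u_r\ge -T_0,\qquad T_0=a/(2\delta).\tag{9}$$

The numbers of walls per site are $\nu_1=6$, $\nu_2=3$ and $\nu_0=\nu_3=\nu_5=12$. Note that $T_1=1$. Let $K$ be the bounded convex polytope so defined, and $|K|$ its volume.

*Every point of $K$ gives a packing.* By (8), the separation of the corresponding pair has a component of at least 1 along $n$. By (9), the point $R_r+\delta u_r$ lies in the Wigner–Seitz cell of its site, whose circumradius is $a/\sqrt2$.

The remaining pairs have $j=4$ or $j\ge6$. Those with $j=4$ lie along a nearest-neighbor direction, and by (9) they stay at least $a$ apart. Those with $j\ge6$ stay at least $(\sqrt6-\sqrt2)a>1$ apart.

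*No unordered configuration is counted twice.* The sum of all centers, modulo the periods of the cube, determines $Nt$ and hence $t$. Once $t$ is subtracted, each sphere is identified by the cell which contains it, except on a set of measure zero.

The integration over $t$ contributes only a power of $N$. Hence

$$s\ge3\ln\delta+\liminf_{N\to\infty}N^{-1}\ln|K| .\tag{10}$$

## 6. The volume of the body, and the entropy of the dense system.

Let $x_e$ denote the functional (8) for the nearest-neighbor bond $e$. Introduce auxiliary springs of stiffness $\gamma$:

$$E=\frac12\sum_e x_e^2,\qquad \Omega(\gamma)=\int_K e^{-\gamma E}\,du .\tag{11}$$

Then $\Omega(0)=|K|$, while for large $\gamma$ the integral becomes Gaussian. Averages in this section refer to the probability density $e^{-\gamma E}/\Omega$ on $K$.

### 6.1. The distribution of a wall coordinate.

By lattice translation symmetry, all the $u_r$ have the same mean. Their sum is zero, so every wall coordinate $y$ has mean zero.

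The lattice symmetries also carry any bond to any other. All the $x_e$ therefore have a common density $f$, supported in $[-1,\infty)$. Their common second moment is denoted $q(\gamma)$.

Suppose that $y$ has variance $g$ under the *unrestricted* Gaussian weight $e^{-E}$. In suitable linear coordinates, $2E$ equals $y^2/g$ plus a positive quadratic form in the other coordinates. Prékopa's theorem [15] states that integrating a log-concave function over some of its variables leaves a log-concave function of the rest. Since $K$ is convex, the density of $y$ has the form

$$e^{-\gamma y^2/2g}\times(\text{a log-concave function of }y).\tag{12}$$

This remains true if $g$ is replaced by any larger number.

For a bond, equipartition gives $g=(3N-3)/6N<1/2$. The other variances are estimated in Appendix A. For large $N$ one may use

$$g_1=\tfrac12,\qquad g_0=\tfrac23,\qquad g_2=1.06,\qquad g_3=\tfrac53,\qquad g_5=\tfrac83 .\tag{13}$$

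### 6.2. The virial relation.

Apply the divergence theorem to the field $u\,e^{-\gamma E}$ on $K$. The interior contributes $3N-3-6N\gamma q$ after division by $\Omega$. A wall $y\ge-T$ contributes $T$ times the density of $y$ at $-T$.

Let $W(\gamma)$ be the total contribution of the walls with $j\ne1$. Then

$$\gamma q+f(-1)=\frac12-\frac{W+3}{6N}.\tag{14}$$

The number $\frac12$ appears because the lattice has two bonds for each degree of freedom.

### 6.3. A lower bound on the mean-square extension of a bond.

Define the comparison density

$$f_*(x)=\frac{e^{-\gamma x^2}}{\omega(\gamma)}\ \text{ on }[-1,1],\qquad \omega(\gamma)=\int_{-1}^1e^{-\gamma x^2}dx,$$

with $f_*=0$ elsewhere. Its mean is zero, and its second moment is $q_*=-d\ln\omega/d\gamma$. Integrating the derivative of $xf_*$ over $[-1,1]$ gives

$$\gamma q_*+f_*(-1)=\tfrac12 .\tag{15}$$

It will now be shown that

$$q\ge q_*-\frac{W+3}{6N\gamma}.\tag{16}$$

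If $f(-1)\le f_*(-1)$, then (16) follows by subtracting (15) from (14).

Suppose instead that $f(-1)>f_*(-1)$. By (12), with $g=\frac12$, the ratio $f/f_*$ is log-concave on $[-1,1]$. The set where it exceeds 1 is thus an interval running from $-1$ to some $\tau\le1$.

The difference $f-f_*$ is then nonnegative on $(-1,\tau)$, nonpositive on $(\tau,1)$, and nonnegative beyond 1. Consequently

$$\int(x-\tau)(x-1)\,[f(x)-f_*(x)]\,dx\ge0 .$$

The two densities have the same mass and the same mean, so this integral equals $q-q_*$. Thus (16) holds in both cases.

### 6.4. The contribution of the distant walls.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Consider a wall of type $j\neq1$, and put

$$t_j=T_j\sqrt{\gamma/g_j}.$$

Assume that $t_j\ge3.2$, and write $t=t_j$ for the moment.

The rescaled coordinate $y\sqrt{\gamma/g_j}$ has mean zero. Its density $F$ is supported in $[-t,\infty)$, and $F/\varphi$ is log-concave by (12). Compare $F$ with the probability density

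$$H(x)=\frac{\varphi(x+b)}{\Phi(t-b)}\quad(x\ge-t),\qquad b=\frac{0.01}{t}.$$

For $t\ge3.2$ one has $\Phi(t-b)>0.999$ and $t\varphi(t)<0.008$. Therefore

$$H(-t)\le\frac{e^{0.01}\varphi(t)}{0.999}\le1.02\,\varphi(t)<b .$$

The mean of $H$ is $H(-t)-b$, which is negative.

Suppose that $F(-t)>H(-t)$. Because $F/H$ is log-concave, $F-H$ would change sign exactly once, from positive to negative. The mean of $F$ would then be smaller than that of $H$, which is impossible.

Hence $F(-t)\le1.02\,\varphi(t)$. The wall contributes $tF(-t)$ to $W$, and so

$$W(\gamma)\le1.02\,N\sum_{j\ne1}\nu_j\,t_j\varphi(t_j).\tag{17}$$

Now fix $\gamma_0>0$ at which all four $t_j$ are at least 3.2. From here on, $t_j$ denotes the value at $\gamma_0$. Use the substitution $d\gamma/2\gamma=dt/t$ and the inequality $\int_t^\infty\varphi\le\varphi(t)/t$. Then (17) gives

$$\frac{W(\gamma_0)}2+\int_{\gamma_0}^\infty\frac{W(\gamma)}{2\gamma}\,d\gamma\le Nw,\qquad
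w=1.02\sum_{j\ne1}\nu_j\,\varphi(t_j)\left(\frac{t_j}2+\frac1{t_j}\right).\tag{18}$$

### 6.5. Integration from the harmonic crystal.

By (11) and (16),

$$-\frac{d\ln\Omega}{d\gamma}=3Nq\ge-3N\frac{d\ln\omega}{d\gamma}-\frac{W+3}{2\gamma}.\tag{19}$$

Let $\Delta$ be the determinant of the quadratic form $2E$ on the space $\sum_r u_r=0$. The origin is interior to $K$. Therefore, as $\gamma\to\infty$ at fixed $N$,

$$\Omega(\gamma)\sim(2\pi/\gamma)^{(3N-3)/2}\Delta^{-1/2},\qquad \omega(\gamma)\sim(\pi/\gamma)^{1/2}.$$

Integrate (19) from $\gamma_0$ to $\gamma_1$, and let $\gamma_1\to\infty$. The coefficients of $\ln\gamma_1$ sum to $-\frac{3N-3}2+\frac{3N}2-\frac32=0$. There remains

$$\ln\Omega(\gamma_0)\ge\frac{3N}2\ln2-\frac12\ln\Delta+3N\ln\omega(\gamma_0)-\int_{\gamma_0}^\infty\frac{W}{2\gamma}\,d\gamma+O(1),\tag{20}$$

where the last term is independent of $N$.

The function $\ln\Omega$ is convex in $\gamma$. Its tangent at $\gamma_0$, together with (16), gives

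$$\ln|K|\ge\ln\Omega(\gamma_0)+3N\gamma_0\,q_*(\gamma_0)-\tfrac12\,[W(\gamma_0)+3].\tag{21}$$

The Appendices show that

$$-\frac{\ln\Delta}{2N}\to\kappa-3\ln2,\qquad \kappa>0.227 .\tag{22}$$

Here $\kappa$ is the amount by which the entropy per particle of the harmonic lattice exceeds its Einstein approximation.

Equations (10), (18) and (20)–(22) combine to give the general inequality

$$s\ge3\ln\delta+\frac32\ln2+\kappa+3\left[\ln\frac{\omega(\gamma_0)}2+\gamma_0\,q_*(\gamma_0)\right]-w .\tag{23}$$

It holds for every $\delta>0$ and every $\gamma_0$ such that all $t_j\ge3.2$.

### 6.6. The numerical value of the bound.

Choose $\gamma_0=0.36$. The power series of the exponential gives $\omega/2=0.89192$ and $q_*=0.30248$. The term in (23) which contains them exceeds $-0.0165$.

The thresholds $T_j$ increase as $\delta$ decreases, and $w$ decreases with them. It is therefore enough to consider $\delta=1/11$:

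| $j$ | $\nu_j$ | $T_j$ | $t_j$ exceeds | term of the sum in (18) is below |
|---|---|---|---|---|
| 0 | 12 | $6$ | 4.40 | 0.00073 |
| 2 | 3 | $12\sqrt2-11$ | 3.47 | 0.00589 |
| 3 | 12 | $12\sqrt3-11$ | 4.54 | 0.00040 |
| 5 | 12 | $12\sqrt5-11$ | 5.80 | 0.00001 |

Thus $w<0.0072$. Since $\frac32\ln2>1.0397$,

$$s-3\ln\delta\ge1.0397+0.227-0.0165-0.0072=1.243 .$$

This proves (1).

As $\delta\to0$, one may take $\gamma_0=\delta$, and both corrections in (23) vanish. The constant then becomes $\frac32\ln2+\kappa$. With Hoover's numerical value $\kappa\approx0.247$ [23], which is used nowhere else, this is about 1.287.

## 7. The limits of stability of the scaled-particle fluid.

Insertion of (1) into (3) bounds the exact chemical potential at every pressure:

$$\mu(p)\le\frac{p\,(1+\delta)^3}{\sqrt2}-3\ln\delta-1.243\qquad(0<\delta\le1/11).\tag{24}$$

The table compares (24) with the values given by equations (4)–(6). Its last row is used in Section 8.

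| Fluid theory | $\eta$ | $p$ | $\mu$ of the theory | $\delta$ used | right side of (24) |
|---|---|---|---|---|---|
| SPT | 0.505 | 13.996 | 18.800 | 0.086 | 18.793 |
| Carnahan–Starling | 0.528 | 15.915 | 20.517 | 0.077 | 20.507 |
| Carnahan–Starling | 0.550 | 19.436 | 23.935 | 0.064 | 23.559 |
| Ten virial terms | 0.540 | 16.972 | 21.508 | 0.072 | 21.434 |

Every row violates (24). The third shows how quickly the violation grows.

**The exact equation of state therefore departs from scaled particle theory at or before $\eta=0.505$, and from the Carnahan–Starling equation at or before $\eta=0.528$.** Temperature has entered neither calculation.

The available limits compare as follows.

| Method | SPT | Carnahan–Starling |
|---|---|---|
| Vanishing total entropy [1], 100–1,000 K | – | 0.63–0.68 |
| Condition (3) with the cell bound (2) | about 0.58 | about 0.61 |
| Condition (3) with the bound (1) | 0.505 | 0.528 |

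The simulated freezing point is 0.492 [3].

## 8. The virial series, and the sign of the total entropy.

The argument can be freed from any closed-form equation of state. Write the virial series as

$$Z=1+\sum_{k\ge2}b_k\eta^{k-1},\qquad f_{ex}=\sum_{k\ge2}\frac{b_k\eta^{k-1}}{k-1}.$$

It converges to the exact pressure at small $\eta$ [24]. The published coefficients $b_2,\dots,b_{10}$ [25], rounded downward, are

$$4,\quad10,\quad18.36,\quad28.22,\quad39.81,\quad53.3,\quad68.4,\quad85.5,\quad104 .$$

Those from $b_5$ onward are numerical integrals, and are accepted here as lower bounds.

Suppose that $b_k\ge0$ for all $k>10$, and that the exact pressure is analytic on $0\le\eta\le0.54$. By Pringsheim's theorem, a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. The series must therefore converge to the exact pressure at $\eta=0.54$.

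The left side of (24) minus the right side equals

$$\ln\rho-1+f_{ex}+p\,(v-v')+3\ln\delta+1.243,\qquad v'=(1+\delta)^3/\sqrt2 .$$

For $\eta=0.54$ and $\delta=0.072$, one has $v>v'$. The expression therefore increases with every $b_k$. By the last row of the first table in Section 7, it is already positive for the truncated series. This contradicts (24).

**Either some virial coefficient beyond the tenth is negative, or the hard-sphere pressure has a singularity at some $\eta\le0.54$.** Clisby and McCoy [25] regard a negative coefficient as a real possibility, so the first alternative cannot be dismissed.

Inequality (1) also bears on the criterion of [1]. Let $\lambda$ be the thermal wavelength in units of the diameter. The total entropy of the exact classical system obeys

$$\frac{S}{Nk_B}=s+\frac32-3\ln\lambda\ge3\ln\frac\delta\lambda+2.743\qquad(\delta\le1/11).$$

The right side is positive whenever $\delta>0.401\lambda$. For the gas considered in [1], at 100 K, $\lambda\approx0.082$. Its exact entropy thus stays positive at least up to $\eta=0.67$, whereas the approximate entropy vanishes at 0.632. That zero is a property of the extrapolated fluid formula, and not of the hard-sphere system.

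## 9. Discussion.

Inequality (1) raises the cell bound by $1.59\,k_B$ per particle. This is more than three quarters of the distance between that bound and the simulated entropy. The gain comes from allowing correlated displacements on all length scales. The virial relation (14) and log-concavity control these displacements well enough that no expansion in clusters of cells is needed.

Three limitations should be stated.

First, the existence of the Alder–Wainwright transition has not been proved. Section 7 limits two specified fluid theories, and Section 8 obtains a singularity only if the later virial coefficients are nonnegative.

Second, the crystal serves only as a family of trial configurations. The equilibrium state has not been shown to possess long-range order. Nor is a metastable fluid beyond the stated limits excluded.

Third, the constant is not optimal. Step (16) uses nothing about the lattice beyond its symmetry and its number of bonds, and the flat walls (8) discard the room provided by the curvature of the spheres. An improvement at either point would move the limits of Section 7 closer to the freezing density.

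**Appendix A.: The fluctuations of the harmonic lattice.**

In this Appendix and the next, angle brackets denote the average over wave vectors $k\in[-\pi,\pi]^3$, and $c_i=\cos k_i$, $s_i=\sin k_i$.

Fourier transformation reduces $2E$ to the matrices $D(k)=\sum_b 2(1-\cos k\cdot b)\,n_bn_b^{\mathsf T}$. The sum runs over the six bond vectors $b=(1,\pm1,0),\dots$, and $n_b=b/\sqrt2$. Explicitly,

$$D_{11}=4-2c_1(c_2+c_3),\qquad D_{12}=2s_1s_2,\tag{25}$$

and cyclically.

Hence $D$ is the sum of the nonnegative matrix $(2s_is_j)$ and a diagonal matrix with entries

$$\Lambda_1=2\,[1+c_1^2-c_1(c_2+c_3)]=(c_1-c_2)^2+(c_1-c_3)^2+s_2^2+s_3^2,$$

and cyclically. It follows that $(D^{-1})_{11}\le1/\Lambda_1$. It follows also that $D$ is positive definite except at $k=0$ and the equivalent point $(\pi,\pi,\pi)$.

Near $k=0$ one has $D\ge\text{const}\cdot|k|^2$, because no nonzero symmetric strain leaves all six bond lengths unchanged to first order. The singularities of $D^{-1}$ and of $\ln\det D$ are therefore integrable, and the sums over nonzero wave vectors converge to the corresponding averages. This gives the limit in (22), with

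$$\kappa=-\tfrac12\langle\ln\det(D/4)\rangle .\tag{26}$$

To average $1/\Lambda_1$ over $k_2$ and $k_3$, write $c_2+c_3=2\cos\alpha\cos\psi$. The angles $\alpha$ and $\psi$ may be taken independent and uniform. The average over $\alpha$ is $\frac12|1-c_1^2e^{2i\psi}|^{-1}$.

Expanding $(1-c_1^2e^{2i\psi})^{-1/2}$ and applying Parseval's identity then gives

$$\frac12\sum_{m\ge0}A_m^2\,c_1^{4m},\qquad A_m=4^{-m}\binom{2m}m .$$

For the remaining average, $\langle c_1^{4m}\rangle=A_{2m}$ and $\langle s_1^2c_1^{4m}\rangle=A_{2m}/(4m+2)$. Since $A_m\le(\pi m)^{-1/2}$ for $m\ge1$, one has $A_m^2A_{2m}\le0.127\,m^{-3/2}$.

*Type 0.* By cubic symmetry, the covariance of $u_r$ is a multiple of the identity. Its limiting value is

$$\langle(D^{-1})_{11}\rangle\le\tfrac12\,[1+0.127\,\zeta(3/2)]<0.666<g_0 .$$

*Type 2.* For the pair separated by $(2,0,0)$, the limiting variance is

$$\langle4s_1^2(D^{-1})_{11}\rangle\le2\sum_{m\ge0}\frac{A_m^2A_{2m}}{4m+2}\le1+\frac1{32}+\frac{0.127}2\,[\zeta(5/2)-1]<1.054<g_2 .$$

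*Type 3.* Such a pair is the long diagonal of a rhombus formed by two equilateral triangles of bonds. Substitution in (8) shows that $\sqrt3\,y$ is the sum of the $x_e$ on the four sides, minus the $x_e$ on the short diagonal.

The covariance matrix of the $x_e$ under the weight $e^{-E}$ is an orthogonal projection. The variance of $y$ is thus at most one third of the sum of the five squared coefficients, which is $5/3=g_3$.

*Type 5.* Here $y$ is a difference of two single-site components. Its variance is at most $4g_0=g_5$.

This establishes (13).

**Appendix B.: A lower bound on the vibrational constant.**

Put $B=2I-D/2$. Then $B=P+O$, where $P$ is diagonal with $P_{11}=c_1(c_2+c_3)$ and cyclically, and $O$ has zero diagonal with $O_{ij}=-s_is_j$.

Let $m(dx)$ be the averaged distribution of the eigenvalues of $B/2$, normalized to mass one. By (26),

$$\kappa=\frac32\int-\ln(1-x)\,m(dx).$$

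The moments of $m$ follow from $\langle c_i^2\rangle=\frac12$, $\langle c_i^4\rangle=\langle s_i^4\rangle=\frac38$ and $\langle c_i^2s_i^2\rangle=\frac18$. Terms odd in any $c_i$ average to zero. The first three traces have the averages

$$\langle\operatorname{tr}B\rangle=0,\qquad\langle\operatorname{tr}B^2\rangle=3,\qquad\langle\operatorname{tr}B^3\rangle=-\tfrac34 .$$

For the fourth,

$$(B^2)_{11}=P_{11}^2+s_1^2(s_2^2+s_3^2),\qquad (B^2)_{12}=s_1s_2(s_3^2-P_{11}-P_{22}).$$

Their mean squares are $\frac32$ and $\frac7{32}$. Hence $\langle\operatorname{tr}B^4\rangle=3\cdot\frac32+6\cdot\frac7{32}=\frac{93}{16}$.

For the fifth, the only terms with nonzero average are

$$5\langle\operatorname{tr}P^2OPO\rangle=\tfrac{15}{32},\qquad5\langle\operatorname{tr}P^2O^3\rangle=-\tfrac{15}{32},$$

$$5\langle\operatorname{tr}POPO^2\rangle=-\tfrac{15}{64},\qquad\langle\operatorname{tr}O^5\rangle=-\tfrac{135}{64}.$$

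The last uses $\operatorname{tr}O^5=\frac56\operatorname{tr}O^2\operatorname{tr}O^3$, which holds for traceless $3\times3$ matrices. Hence $\langle\operatorname{tr}B^5\rangle=-\frac{75}{32}$.

The first five moments of $m$ are accordingly

$$0,\quad\frac14,\quad-\frac1{32},\quad\frac{31}{256},\quad-\frac{25}{1024}.$$

The three-point Gauss quadrature for these moments has its nodes at the roots of $896x^3+24x^2-431x+22$:

| node | 0.65263 | 0.05148 | −0.73089 |
|---|---|---|---|
| weight | 0.25535 | 0.48265 | 0.26200 |

The sixth derivative of $-\ln(1-x)$ is positive for $x<1$. This function therefore lies above the quintic polynomial tangent to it at the three nodes. The quadrature integrates that polynomial exactly, and so gives a lower bound:

$$\kappa\ge\tfrac32\,(0.27000+0.02551-0.14374)>0.227,$$

where the rounding error in the parenthesis is below $10^{-4}$. This completes the proof of (22).

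**List of Symbols:**

| | |
|---|---|
| $a$, $\delta$ | lattice spacing, and gap $a-1$ |
| $\rho$, $v$, $\eta$ | density, volume per particle, packing fraction |
| $s$, $p$, $\mu$ | reduced configurational entropy, pressure, chemical potential |
| $K$, $\Omega$ | polytope of displacements, and its weighted volume |
| $\gamma$, $q$ | auxiliary stiffness, mean-square bond extension |
| $T_j$, $\nu_j$, $g_j$ | threshold, number per site, and variance bound for walls of type $j$ |
| $\kappa$ | harmonic entropy in excess of the Einstein value |
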